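\documentclass{JHEP3}
\usepackage{amsmath,amssymb}
\title{Where's the wrap?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{The calibration constraint for an M-brane on a holomorphic cycle fixes the form of the supergravity fields, but leaves a non-linear Bianchi identity unsolved. We solve this equation for cycles of complex codimension one. On a compact Calabi-Yau manifold a solution exists precisely when the charge is nef. If the charge has numerical dimension $\nu$ and there are $d$ transverse directions, there is a sharp threshold at $\nu(d-2)=d$. Below it, solutions are in one-to-one correspondence with brane distributions. At or above it, no solution is localised. In particular an M5-brane on an ample divisor of a threefold has exactly one solution, which forgets the position of the divisor and flows to $AdS_3\times S^2\times CY_3$. We also prove that there is a fully localised, asymptotically flat solution for M5-branes on any algebraic curve in ${\mathbb C}^2$.}

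\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\trc}{{\rm tr}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\head}[1]{\medskip\noindent\underline{\sf #1}\ }
\newcommand{\claim}[2]{\medskip\noindent{\bf #1} {\sf #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\section{Introduction}

An M-brane wrapped on a holomorphic cycle preserves supersymmetry, and the fields it produces are encoded in a generalised calibration \cite{FS,CEKT}. Husain \cite{Husain} proposed a single differential constraint for these calibrations and checked it case by case. The local supersymmetry conditions have since been derived from first principles \cite{GP,GMMW,Lunin}. A form which obeys them is however only a candidate. It must also satisfy a non-linear Bianchi identity, with the brane as its source and the vacuum as its limit at infinity.

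Much less is known about this second step. Explicit solutions for curved or intersecting branes are smeared, or describe a near-horizon region as in \cite{MN}. Marolf and Peet \cite{MP} treated intersections in which one brane is smeared, so that the problem is linear, and found that the other brane is sometimes forced to delocalise. Gomberoff, Kastor, Marolf and Traschen \cite{GKMT} expanded the non-linear equation to second order in the charge. The result is finite for fivebranes and divergent for membranes, and they suggested that localised solutions exist only in the first case. Lunin \cite{Lunin} argued from a multipole expansion that they exist for membranes too. For compact Calabi-Yau manifolds, Kastor \cite{Kastor} asked whether the solution can depend on the position of the cycle, and how the attractor mechanism \cite{FKS} appears in eleven dimensions. Similar equations govern the brane intersections of current interest \cite{Maze}. We know of no earlier existence theorem for the non-linear equation with a localised source.

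In this paper we replace the local constraint by a global classification, for cycles of complex codimension one. We determine which charges occur, when a brane can be localised, and what data fix the solution. No smallness of the charge and no symmetry of the cycle are assumed.

Section \ref{setup} recalls the spacetimes and their field equation. The main results are stated in Section \ref{results}. Non-existence and uniqueness are proved in Section \ref{average}. Section \ref{tools} collects the estimates with which the solutions are constructed in Section \ref{build}. In Section \ref{examples} we go through the M-branes one at a time, and Section \ref{ends} lists what is left open.

\section{Wrapped Branes and Their Calibrations.}
\label{setup}

\subsection{Three Spacetimes}

Let $X$ be a connected complex manifold of dimension $n\ge2$ with a Ricci-flat K\"ahler form $\omega_0$, and let $y\in\R^d$ label the overall transverse directions. An M-brane can wrap a divisor of $X$ in three ways:
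\begin{center}
\begin{tabular}{lcccc}
 & $n$ & $d$ & unwrapped directions & $e$\\ \hline
M5 on a curve & 2 & 3 & $\R^{1,3}$ & $1/3$\\
M5 on a four-cycle & 3 & 3 & $\R^{1,1}$ & $1/3$\\
M2 on a curve & 2 & 6 & $\R$ & $2/3$
\end{tabular}
\end{center}
In terms of a $y$-dependent Hermitian form $\omega=ig_{a\bar b}\,dz^a\wedge d\bar z^b$ on $X$, the metric is
\be
H^{-e}\big(\eta_{\mu\nu}dx^\mu dx^\nu+2g_{a\bar b}\,dz^ad\bar z^b\big)+\tfrac12H^{1-e}dy^2,
\qquad H=\omega^n/\omega_0^n .
\label{metric}
\ee
The calibration is the product of $H^{-1}\omega^{n-1}/(n-1)!$ with the flat volume form of the unwrapped directions. It also serves as the potential to which the brane couples.

In all three cases the constraint of \cite{Husain} says that $\omega$ is K\"ahler at each $y$. Away from sources, the remaining field equations reduce to \cite{FS,CEKT,Husain,GKMT}
\be
\Delta_y\omega+\ddb H=0 ,
\label{B}
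\ee
where $\partial$ and $\bar\partial$ act along $X$. The factor $\frac12$ in (\ref{metric}) removes a factor of 2 from the equation in those papers. We study (\ref{B}) for all $n\ge2$ and $d\ge3$.

\subsection{One Equation}

Since $\omega_0$ is Ricci-flat, there are local coordinates in which its determinant is 1. We always use these. Our solutions will have local potentials $K$ with
\be
\Delta_yK+\det g=0,\qquad g=(K_{a\bar b})>0,\qquad H=\det g .
\label{E}
\ee
This equation is invariant under $K(z,y)\to\rho^{-2}K(\rho z,\rho y)$. Its linearisation
\be
L=\Delta_y+Hg^{a\bar b}\partial_a\partial_{\bar b}
\ee
annihilates every first derivative of $K$. It is also of divergence form, because $\partial_a(Hg^{a\bar b})=0$.

Put $r=|y|$ and $s=r^{2-d}$, so that $\Delta_ys=-c_d\,\delta(y)$ with $c_d>0$. We call a function radial if it depends on $y$ only through $r$. On such functions
\be
\Delta_y=\frac1{w}\,\partial_s^2,\qquad w=\frac{s^{-m}}{(d-2)^2},\qquad m=\frac{2d-2}{d-2}.
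\ee
A radial solution of (\ref{E}) is therefore strictly concave in $s$. Note that $w\,|ds|$ is proportional to $r^{d-1}dr$.

\begin{center}
\fbox{\parbox{5.5in}{{\bf Conventions and Standard Facts:}

\smallskip
Until Section \ref{flat}, $X$ is compact. Integrals and norms $\|\cdot\|_p$ of functions on $X$ use the measure $\omega_0^n$, normalised to unit volume. The letters $c,C$ denote positive constants which may change from line to line.

\smallskip
A class is nef if it is a limit of K\"ahler classes. A brane distribution is a closed positive $(1,1)$-current, such as the current $[D]$ of integration over an effective divisor. Every nef class contains one. We write psh for plurisubharmonic and refer to \cite{GZ} for pluripotential theory. In particular, if $\Lambda\omega_0+\ddb\varphi\ge0$ and $\int_X\varphi=0$, then
\be
\varphi\le C\Lambda,\qquad\int_Xe^{-c\varphi/\Lambda}\le C,\qquad\|\varphi\|_p\le C_p\Lambda\quad(p<\infty).
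\label{P}
\ee}}
\end{center}

\section{To Localise or Not to Localise.}
\label{results}

\subsection{The Charge}

By a {\bf solution} we mean a smooth family of K\"ahler forms $\omega(y)$, $y\ne0$, which obeys (\ref{B}) and whose class tends to $[\omega_0]$ as $r\to\infty$. We assume neither rotational symmetry nor any particular behaviour at $y=0$.

The class $[\omega(y)]$ is harmonic \cite{Kastor}. Linear functionals which are positive on the K\"ahler cone span the dual of $H^{1,1}(X,\R)$. By B\^ocher's theorem, a positive harmonic function on $\R^d\setminus\{0\}$ is affine in $s$. Hence
\be
[\omega(y)]=[\omega_0]+s\alpha ,
\ee
and the {\bf charge} $\alpha=\lim_{s\to\infty}[\omega]/s$ is nef. The mean of $H$ over $X$ is the polynomial
\be
V(s)=([\omega_0]+s\alpha)^n/[\omega_0]^n .
\ee
Its coefficients are non-negative, and its degree $\nu$ is the numerical dimension of $\alpha$. We have
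\be
\int_1^\infty wV\,ds<\infty\quad\Longleftrightarrow\quad\nu(d-2)<d .
\label{threshold}
\ee

Fix a smooth form $\theta$ in the class $\alpha$ and put $\chi=\omega_0+s\theta$. Write $\omega=\chi+\ddb\varphi$ with $\int_X\varphi=0$. Then (\ref{B}) and (\ref{P}) give
\be
\Delta_y\varphi=V-H,\qquad\|\varphi\|_p\le C_p(1+s).
\label{phi}
\ee

\subsection{The Verdict}

\claim{Theorem 1.}{Let $X$ be compact and let $\alpha$ be nef.

\smallskip\noindent
(a) There is a radial solution of charge $\alpha$, for which $\omega-\omega_0$ and all its derivatives are $O(r^{2-d})$ at infinity.

\smallskip\noindent
(b) Suppose $\nu(d-2)<d$. Every solution of charge $\alpha$ satisfies
\be
\Delta_y\omega+\ddb H=-c_d\,T\,\delta(y)
\label{source}
\ee
for a closed positive current $T$ in the class $\alpha$, and each such $T$ arises from exactly one solution. If $d=3$, this solution is smooth and positive on the whole complement of ${\rm supp}\,T\times\{0\}$. The same holds for every $d$ if $\nu=1$ and ${\rm supp}\,T$ is a finite union of fibres of a holomorphic map from $X$ onto a curve.

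\smallskip\noindent
(c) Suppose $\nu(d-2)\ge d$. For every solution of charge $\alpha$, the function $H$ fails to be integrable near every point of $X\times\{0\}$. If $\alpha$ is K\"ahler, the solution is unique, and as $r\to0$ the form $\omega/s$ tends weakly to the Ricci-flat form in $\alpha$. For $n=d=3$ the convergence is smooth.}

The original problem of Fayyazuddin and Smith \cite{FS} is posed in flat space.

\claim{Theorem 2.}{Let $X=\C^2$ with its flat form $\omega_0$, and let $d=3$. Let $D$ be the zero set of any non-constant polynomial ${\cal P}$, and put $T=q\,\ddb\log|{\cal P}|^2$ with $q>0$. Then (\ref{source}) is solved by a family of K\"ahler forms $\omega\ge\omega_0$ which is smooth outside $D\times\{0\}$. At large Euclidean distance $\rho$ from $D\times\{0\}$ we have $|\omega-\omega_0|\le C\rho^{-3}$.}

\section{Proof by Averaging.}
\label{average}

Here we prove the parts of Theorem 1 which concern an arbitrary solution. An overbar denotes the mean over a sphere in $\R^d$, regarded as a function of $s$.

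\head{Delocalisation:}
Let $\nu(d-2)\ge d$ and let $U\subset X$ be open and non-empty. By (\ref{phi}), the function $h(s)=\int_U\bar\varphi$ is $O(s)$ for large $s$ and obeys
$$h''=|U|\,wV-w\int_U\bar H .$$
If $H$ were integrable near $U\times\{0\}$, the last term would be integrable at $s=\infty$. Then (\ref{threshold}) would give $h'\to+\infty$, which contradicts $h=O(s)$. This proves the first statement of (c).

\head{A test for uniqueness:}
For K\"ahler forms $\omega_1=\omega_2+\ddb\psi$ with $\int_X\psi=0$, integration by parts gives
\be
\int_X\psi\,(\omega_2^n-\omega_1^n)=\sum_{k=0}^{n-1}\int_Xi\partial\psi\wedge\bar\partial\psi\wedge\omega_1^k\wedge\omega_2^{n-1-k}\ge0 .
\ee
If $\omega_2\ge\lambda\omega_0$, the Poincar\'e inequality bounds this below by $c\lambda^{n-1}\|\psi\|_2^2$. For a family $\psi(y)$ we also have $\|\psi\|_2\,\Delta_y\|\psi\|_2\ge\int_X\psi\,\Delta_y\psi$ wherever $\|\psi\|_2\ne0$.

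There are two consequences. First, for two solutions of the same charge, $\|\varphi_1-\varphi_2\|_2$ is subharmonic in $y$. Second, the function $f=\|\varphi\|_2$ satisfies
\be
\Delta_yf\ge c\lambda^{n-1}f-\|V-\chi^n/\omega_0^n\|_2\qquad\text{where }f>0\text{ and }\chi\ge\lambda\omega_0 .
\label{f}
\ee

For $r\ge R_0$, with $R_0$ large, this reads $\Delta_yf\ge cf-Cs$. For large $C'$, the function $(f-C's)_+$ is then a bounded subsolution of $\Delta_y-c$ which vanishes at $r=R_0$. By the maximum principle it is zero, so
\be
\|\varphi\|_2=O(s)\qquad(r\to\infty).
\label{decay}
\ee
The spherical mean of $\|\varphi_1-\varphi_2\|_2$ is thus non-negative, convex in $s$, and zero at $s=0$. {\it If it is $o(s)$ as $s\to\infty$, the two solutions coincide.}

\head{At or above the threshold:}
Let $\alpha$ be K\"ahler, with $n(d-2)\ge d$. Choose $\theta$ Ricci-flat \cite{Yau}, so that $\theta^n/\omega_0^n$ is constant. For $s\ge1$, (\ref{f}) becomes $\Delta_yf\ge cs^{n-1}(f-C)$.

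Enlarge $C$ so that $f\le C$ at $s=1$, and let $h$ be the spherical mean of $(f-C)_+$. Then $h(1)=0$ and $h''\ge cws^{n-1}h$. If $h$ were not identically zero, convexity would give $h\ge cs$ for large $s$. Then $h'\to\infty$ by (\ref{threshold}), contradicting (\ref{phi}). So $\|\varphi\|_2$ is bounded. This gives uniqueness and the weak limit in (c).

\head{Below the threshold:}
Now $H-V$ is integrable on $X\times\{r<1\}$. Let ${\cal N}$ be the Newtonian potential in $y$ of its restriction to this set, with values in $L^1(X)$. The spherical mean of $\|{\cal N}\|_1$ is at most
$$C\int_{|y'|<1}\min(s,|y'|^{2-d})\,\|H-V\|_1(y')\,dy'=o(s),$$
by dominated convergence. The difference $\varphi-{\cal N}$ is harmonic on the punctured ball, and its norm has spherical mean $O(s)$. Expanding in spherical harmonics, it equals $s\ell$ plus a regular harmonic function, for some $\ell\in L^1(X)$.

This gives (\ref{source}) with $T=\theta+\ddb\ell$. The current $T$ is positive because it is the limit of $\bar\omega/s$.

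If two solutions have the same $T$, the spherical mean of $\|\varphi_1-\varphi_2\|_1$ is $o(s)$. By (\ref{phi}) and $\|\psi\|_2\le\|\psi\|_1^{1/4}\|\psi\|_3^{3/4}$, the same holds for the $L^2$ norm. The solutions therefore coincide.

\section{The Toolkit.}
\label{tools}

Equation (\ref{E}) is elliptic but is neither convex nor concave, so the usual Monge-Amp\`ere estimates do not apply directly. We use three differential inequalities instead.

\subsection{Three Inequalities}

Put $\tau={\rm tr}_\omega\omega_0$. For a radial solution of (\ref{E}) put
$$W=\sum_a\Big(K_{a\bar a}+\frac{|K_{ar}|^2}{H}\Big).$$

\claim{Lemma 1.}{Let $C_0\ge0$ bound the bisectional curvature of $\omega_0$ from above. Then

\noindent(i) $LH^{1/n}\le0$;

\noindent(ii) $L\log\tau\ge-C_0H\tau$, and $L|\xi|_g^2\ge0$ for each $(1,0)$-form $\xi$ with constant coefficients;

\noindent(iii) $L\log W\ge-2(d-1)(d-2)/r^2$.}

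Inequality (i) is the complex version of an observation of Collins \cite{Collins}. The Legendre transform used for (iii) is, when $d=1$, the familiar link with Ricci-flat metrics having a circle symmetry \cite{PP}. Partial Legendre transforms were applied to another non-convex equation in \cite{SW}.

\medskip
\pf Write $\Delta_\omega=g^{a\bar b}\partial_a\partial_{\bar b}$. Concavity of $\det^{1/n}$ and (\ref{B}) give $\Delta_yH^{1/n}\le-\frac1nH^{1/n}\Delta_\omega H$. Concavity of the $n$-th root gives $H\Delta_\omega H^{1/n}\le\frac1nH^{1/n}\Delta_\omega H$. Their sum is (i).

Since ${\rm Ric}(\omega)=-\ddb\log H$, equation (\ref{B}) implies $\Delta_y\omega\le H\,{\rm Ric}(\omega)$. The function $\log\tau$ is convex and decreasing in $g$, so
$$\Delta_y\log\tau\ge-H\langle{\rm Ric}(\omega),\omega_0\rangle_\omega/\tau .$$
The Chern-Lu inequality \cite{Lu} states that
$$\Delta_\omega\log\tau\ge\langle{\rm Ric}(\omega),\omega_0\rangle_\omega/\tau-C_0\tau .$$
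The Ricci terms cancel in $L\log\tau$. The same argument applies with $\omega_0$ replaced by $i\xi\wedge\bar\xi$, which is pulled back from the flat metric on $\C$. It gives $L\log|\xi|_g^2\ge0$, and (ii) follows.

For (iii), set $h=-K_{ss}=wH$ and $t=-K_s$, and define $\psi(z,t)=K+st$. Then
$$\psi_t=s,\qquad\psi_{tt}=\frac1h,\qquad\psi_{at}=\frac{K_{as}}h,\qquad\psi_{a\bar b}=K_{a\bar b}+\frac{K_{as}K_{\bar bs}}h .$$
In particular $W=\sum_a\psi_{a\bar a}$. Write $t=z^0+\bar z^0$. The complex Hessian $\hat g$ of $\psi$ in $n+1$ variables is positive, with determinant $H/h=1/w$. So (\ref{E}) becomes
$$\log\det\hat g=m\log\psi_t+{\rm const}.$$
A variation of $\psi$ at fixed $t$ equals the variation of $K$ at fixed $s$. The linearised operator $\hat L=\Delta_{\hat g}-(m/s)\partial_t$ is therefore $H^{-1}L$. Differentiating twice and summing over $a=1,\dots,n$ gives
$$\hat LW=\sum_a|\partial_a\hat g|^2_{\hat g}-\frac m{s^2}\sum_a|\psi_{at}|^2 .$$
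As in the second order estimate of \cite{Yau}, the Cauchy-Schwarz inequality gives $|\partial W|^2_{\hat g}\le W\sum_a|\partial_a\hat g|^2_{\hat g}$. Positivity of $\hat g$ gives $\sum_a|\psi_{at}|^2\le W/h$. Hence $L\log W\ge-m/(s^2w)$, which is (iii). \done

\subsection{Local Estimates}

Fix $\rho_0>0$. By a shell we mean a set $\{|r-R|<\rho_0\}$ with $R\ge2\rho_0$. The constants below do not depend on $R$. The symbol $\nabla$ includes derivatives in both $z$ and $y$.

\claim{Lemma 2.}{Let $K$ be a radial solution of (\ref{E}) on the product of a ball and a shell, with $g\ge\Lambda^{-1}$ and $|K_r|\le\Lambda$. Then $W$, $g$ and $\nabla\nabla_yK$ are bounded on any smaller product, in terms of $\Lambda$ and the domains. The same holds up to a boundary $r={\rm const}$ on which $W$ is bounded.}

\pf The lower bound on $g$ gives $H\ge c$, $\trc g\le CH$ and $Hg^{-1}\ge c$. Since $L\nabla_yK=0$,
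$$L|\nabla_yK|^2=2|\nabla_y^2K|^2+2Hg^{a\bar b}K_{ar}K_{\bar br}\ge\frac2dH^2+c\sum_a|K_{ar}|^2\ge cHW .$$
For a cutoff function $\eta$ we have $L\log\eta\ge-CH/\eta^2$. At an interior maximum of $\log W+2\log\eta+|\nabla_yK|^2$, Lemma 1(iii) gives $0\ge cHW-CH/\eta^2$. So $\eta^2W$ is bounded there, and hence everywhere. This bounds $g$, $H$ and $K_{ar}$. The eigenvalues of $\nabla_y^2K$ are $K_r/r$ and $-H-(d-1)K_r/r$, so they are bounded too. \done

We next need Savin's theorem \cite{Savin}, in the following form. Let $F(D^2u)$ be a continuous degenerate elliptic operator with $F(0)=0$, smooth and uniformly elliptic near $0$. A viscosity solution of $F=0$ on a ball, with sufficiently small supremum norm, has small $C^{2,1/2}$ norm on the half ball. We extend $\det$ to all Hermitian matrices as the product of the positive parts of the eigenvalues. The next proof follows the strategy of \cite{CY,Collins}, but allows $K$ to be non-smooth at $y=0$.

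\claim{Lemma 3.}{Let $K$ be bounded on a ball of radius $\rho$ in $\C^n\times\R^d$. Suppose that off $\{y=0\}$ it is a smooth solution of (\ref{E}), with $\Lambda^{-1}\le g\le\Lambda$ and $|\nabla\nabla_yK|\le\Lambda$. Then $K$ extends smoothly to the ball, and $|\nabla^kg|\le C_k(\Lambda)\rho^{-k}$ at the centre.}

\pf Scale to $\rho=1$. The set $\{y=0\}$ has zero capacity and the full Laplacian of $K$ is bounded. So $K\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $K$ is a viscosity solution. The bounded functions $|\xi|_g^2$ are weak subsolutions of the uniformly elliptic operator $L$ on the whole ball.

Choose finitely many $\xi$ whose norms determine $g$, and let $M_\xi(\varrho)$ be the supremum of $|\xi|_g^2$ on the concentric ball $B_\varrho$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
$$\frac1{|B_\varrho|}\int_{B_\varrho}\big(M_\xi(4\varrho)-|\xi|_g^2\big)\le C\big(M_\xi(4\varrho)-M_\xi(\varrho)\big).$$
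The right side telescopes over $\varrho=4^{-1},\dots,4^{-j}$. On one of these balls, $g$ is therefore within $C/j$ of a constant matrix in the mean.

Suppose the lemma fails. Then there are $K_j$ which are either not smooth near the centre or have $|\nabla^kg_j|\ge j4^{kj}$ there. Rescale the ball just found to unit size. Subtract from $K_j$ a pluriharmonic function of $z$ and an affine function of $y$, which does not affect (\ref{E}). This can be done so that $|K_j|\le C$ on $B_{1/2}$, because a bounded closed $(1,1)$-form has a bounded local potential and $\nabla_yK_j$ is Lipschitz.

By the $W^{2,p}$ estimate, a subsequence converges locally uniformly to some $K_\infty$. Its complex Hessian $g_\infty$ is constant and $\Delta_yK_\infty=-\det g_\infty$, so $K_\infty$ is smooth. Apply Savin's theorem to $K_j-K_\infty$, and then the Schauder estimates. For large $j$ the $K_j$ are smooth near the centre with uniform bounds, a contradiction. \done

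\subsection{Estimates on a Compact Manifold}

\claim{Lemma 4.}{Let $\omega=\chi+\ddb\varphi$ be a radial solution of (\ref{B}) on the product of $X$ and a shell, with $\int_X\varphi=0$. Suppose $\chi=\chi_0+s\chi_1$, where $\chi_0,\chi_1$ lie in a $C^\infty$-bounded set of closed forms. If $\chi\ge\Lambda^{-1}\omega_0$ and $H\ge\Lambda^{-1}$, then on any thinner shell $\omega\ge c\,\omega_0$, and $\varphi$ and all its derivatives are uniformly bounded.}

\pf We have $\Delta_y\varphi=V-H$, where $V=\int_XH$ is bounded, and $\varphi\le C$ by (\ref{P}). For the lower bound we localise in $y$ the method of B\l ocki \cite{Blocki,Sz}.

Take $|y_0|=R$ and put $b=(\rho_0^2-|y-y_0|^2)^{-1}$ on the ball $|y-y_0|<\rho_0$. Let $\varphi+b$ attain its minimum $-M$ at $x_1=(z_1,y_1)$, and put $b_1=b(y_1)$. On the coordinate ball of radius $\varrho=c/b_1$ about $x_1$ we have $b\ge b_1/2$ and $|\nabla^2b|\le Cb_1^3$. Let $\Psi=\varphi+b+\epsilon|x-x_1|^2$, with $\epsilon$ so small that $\Psi_{a\bar b}\le g_{a\bar b}$.

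The Alexandrov-Bakelman-Pucci estimate \cite[Lemma 9.2]{GT} provides a subset $\Sigma$ of this ball on which $D^2\Psi\ge0$ and $\Psi\le-M+\epsilon\varrho^2$, such that
$$\int_\Sigma\det D^2\Psi\ge c\varrho^{2n+d}.$$
On $\Sigma$ we have $0\le\Delta_y\Psi\le Cb_1^3-H$, and so
$$\det D^2\Psi\le C(\det\Psi_{a\bar b})^2(\Delta_y\Psi)^d\le Cb_1^{3d+6}.$$
Thus $|\Sigma|\ge cb_1^{-N}$ for a fixed $N$. On the other hand $\varphi\le C-M-b_1/2$ on $\Sigma$, so (\ref{P}) gives $|\Sigma|\le Ce^{-c(M+b_1/2)}$. Hence $M\le C$, and $\varphi$ is bounded on thinner shells.

Next, $L\varphi\le C+nH-H\tau/\Lambda$. For large $A$ and a cutoff $\eta(y)$, Lemma 1(ii) gives
$$L(\log\tau-A\varphi+2\log\eta)\ge H\tau-CH/\eta^2 .$$
The maximum principle bounds $\eta^2\tau$, so $\omega\ge c\,\omega_0$.

A local solution of (\ref{E}) is $K=k_0+sk_1+\varphi-h(r)$. Here $\ddb k_i=\chi_i$, $\Delta_yh=V$ and $h(R)=h'(R)=0$. Since $K$ is bounded and $r^{d-1}K_r$ is decreasing, $K_r$ is bounded on thinner shells. Lemmas 2 and 3 finish the proof. \done

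\section{Building the Solutions.}
\label{build}

\subsection{Between Two Walls ...}

\claim{Proposition 5.}{Let $S\ge0$ be a smooth closed $(1,1)$-form on $X$, and let $0<r_1<r_2$. On $X\times\{r_1\le r\le r_2\}$ there is a smooth radial function $u$, vanishing on the boundary, with
\be
\omega=\omega_0+sS+\ddb u>0,\qquad\Delta_yu+H=1 .
\label{Dir}
\ee
It satisfies $H\ge1$ and $u\ge0$. If $X$ is a flat torus, then $\omega\ge\omega_0$.}

\pf Replace $S$ by $tS$ with $0\le t\le1$, starting from $u=0$ at $t=0$. The operator $L$ is invertible with Dirichlet conditions, so the set of solvable $t$ is open. Solutions are unique by the maximum principle, and hence radial. It remains to prove estimates uniform in $t$.

\head{First bounds:}
On the boundary $\omega\ge\omega_0$. Lemma 1(i) gives $H\ge1$, so $\Delta_yu\le0$ and $u\ge0$. On a flat torus, the second part of Lemma 1(ii) gives $\omega\ge\omega_0$.

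Let $u_+(r)$ vanish on the boundary and solve $\Delta_yu_+=-\sup\,(\omega_0+sS)^n/\omega_0^n$. At an interior maximum of $u-u_+$ we would have $\ddb u\le0$, and so $\Delta_y(u-u_+)\ge1$. Thus $u\le u_+$. This bounds $u_r$ on the boundary, and then everywhere since $r^{d-1}u_r$ is monotone.

Since $Lu\le nH-H\tau$, we have for $A=C_0+1$
\be
L(\log\tau-Au)\ge H(\tau-An).
\label{CL}
\ee
Hence $\tau\le C$. Lemmas 2 and 3 now give all interior estimates.

\head{Second derivatives at the boundary:}
Let $\sigma$ be the distance in $y$ to the boundary. Locally $u$ differs from a solution $K$ of (\ref{E}) by a function with bounded derivatives. So $|Lu_x|\le CH$ for any real coordinate $x$ on $X$, and $|Lu_\sigma|\le CH$. As $u_{\sigma\sigma}=-H+O(1)$,
$$L(\sigma u_\sigma)\le-2H+C\sigma H+C .$$
Put $\Phi=\sigma(u_\sigma+\sup|u_r|+2)-B\sigma^2$. For $B$ large and $\sigma\le\sigma_0$ small, we get $L\Phi\le-H$ and $\sigma\le\Phi\le C\sigma$.

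Let $N$ be the supremum of $|\nabla_zu|$ over $\sigma\le\sigma_0$. Work on the product of this strip with a coordinate ball of fixed size about any point $z_0$. There $L|z-z_0|^2\le CH$, and the maximum principle gives
$$|u_x|\le C(1+N)\big(|z-z_0|^2+C'\Phi\big)+C(\sigma_0)\Phi .$$
The constants $C,C'$ do not depend on $\sigma_0$, and the last term comes from the interior estimate at $\sigma=\sigma_0$. Setting $z=z_0$ and taking $\sigma_0$ small, we obtain first $N\le C$ and then $|\nabla_zu|\le C\sigma$.

So $u_{xr}$, and with it $W$, is bounded on the boundary. Lemma 2 now holds up to the boundary. Thus $L$ is uniformly elliptic, and Lemma 3 gives $|\nabla g|\le C/\sigma$.

\head{H\"older continuity at the boundary:}
The function $u_x$ vanishes on the boundary and $Lu_x$ is bounded. By Krylov's estimate \cite[Theorem 9.31]{GT}, applied in the variables $(z,r)$, the oscillation of $u_x/\sigma$ on a boundary half-ball of radius $\varrho$ is at most $C\varrho^\vartheta$, for some $0<\vartheta<1$.

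At distance $\sigma$ from the boundary, subtract from $u_x$ the corresponding multiple of the distance function, and apply the interior gradient estimate on a ball of radius $\sigma/2$. This gives $|\nabla_zu_x|\le C\sigma^\vartheta$. Together with $|\nabla g|\le C/\sigma$, it bounds a H\"older norm of $g$ up to the boundary. The full Laplacian of $u$ is then H\"older continuous by (\ref{Dir}), and Schauder theory gives all higher estimates. \done

\subsection{... and Without Them}
\label{limit}

Let $T=\theta+\ddb\ell\ge0$, with $\int_X\ell=0$. The class $\alpha+[\omega_0]/j$ is K\"ahler, and a positive current in a K\"ahler class is a limit of smooth positive forms in that class \cite{BK}. So there are smooth $\ell_j\to\ell$ in $L^1$, of mean zero, with
$$S_j=\theta+\omega_0/j+\ddb\ell_j\ge0 .$$
Solve (\ref{Dir}) for $S_j$ on $1/j\le s\le j$, and put $\varphi_j=s\ell_j+u_j-\int_Xu_j$. Then
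$$\omega_j=(1+s/j)\,\omega_0+s\theta+\ddb\varphi_j,\qquad\Delta_y\varphi_j=V_j-H_j ,$$
where $H_j\ge1$, $V_j\le2^nV$ and $V_j\to V$.

Since $\alpha$ is nef, on any bounded range of $s$ we can change $\theta$ within its class so that $\omega_0+s\theta\ge\omega_0/2$. Lemma 4 then shows that a subsequence converges smoothly on compact sets to a solution $\omega=\chi+\ddb\varphi$.

The bounds are uniform at large $r$. There, (\ref{phi}) can be read as a linear uniformly elliptic equation for $\varphi$, with right side $V-\chi^n/\omega_0^n=O(s)$. Together with (\ref{decay}), this proves Theorem 1(a).

\head{The attractor:}
Let $n=d=3$, let $\theta$ be K\"ahler and Ricci-flat, and take $\ell_j=0$. On the boundary $H_j^{1/3}\ge cs$. Since $Ls=0$, Lemma 1(i) gives this bound everywhere. The forms $\lambda\omega(\lambda y)$ again solve (\ref{B}), and on a fixed shell they satisfy the hypotheses of Lemma 4 uniformly as $\lambda\to0$. Their weak convergence to $s\theta$ is therefore smooth. This completes Theorem 1(c).

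\head{The source:}
From now on let $\nu(d-2)<d$. We have $\|\partial_s^2\varphi_j\|_1\le2^{n+1}wV$, and $\varphi_j=j\ell_j$ at $s=j$. Thus
$$\Big\|\partial_s\varphi_j(s)-\frac{j\ell_j-\varphi_j(s)}{j-s}\Big\|_1\le2^{n+1}\int_s^\infty wV .$$
Letting $j\to\infty$ and integrating gives, for $s\ge1$,
\be
\|\varphi-s\ell\|_1\le CE(s),\qquad E(s)=1+\int_1^s\!ds'\int_{s'}^\infty wV=o(s).
\label{Es}
\ee
So the solution has source $T$. With Section \ref{average}, this proves the bijection in Theorem 1(b).

\subsection{Crossing $y=0$}
\label{cross}

We must still show that the solution is regular at points of $X\times\{0\}$ where there is no brane. This is what distinguishes a localised solution from a smeared one.

On $1\le s\le j$ put $v_j=\varphi_j-s\ell_j+h_j(s)$, where $h_j''=w(1-V_j)$ and $h_j(1)=h_j(j)=0$. This differs from $u_j$ by an affine function of $s$. It vanishes at $s=j$, is bounded below at $s=1$, and is concave in $s$. So $v_j\ge-C$.

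The trace $\tau_j$ is uniformly bounded at both ends of the interval, so (\ref{CL}) gives $\tau_j\le Ce^{Av_j}$. By dominated convergence $h_j\to h$, with $0\le h\le E$. On $U=X\setminus{\rm supp}\,T$ the limit $v=\varphi-s\ell+h$ is smooth, and for $0<r\le1$
\be
\omega=\omega_0+\ddb v,\qquad\Delta_yv+H=1,\qquad v\ge-C,\qquad\tau\le Ce^{Av}.
\label{v}
\ee
By (\ref{Es}) and the sub-mean value inequality, $v\le CE(s)$ on compact subsets of $U$. If $d=3$, then $\nu\le2$ and $E\le C\log(2/r)\le Cr^{-1/n}$. If $d\ge4$ and $\nu=1$, then $E\le Cr^{3-d}$. A barrier removes this growth.

\claim{Lemma 6.}{Let $v$ satisfy the first two equations of (\ref{v}) on $U\times\{0<r\le1\}$, with $v\le Mr^{-\gamma}$ and $0<\gamma<d-2$. Let $\zeta\in C_c^\infty(U)$, with $0\le\zeta\le1$. Suppose that $\gamma\le1/n$, or that $\zeta$ is pulled back from a curve by a holomorphic map. Then $v\le CM$ where $\zeta=1$ and $r\le\epsilon$. The constants $C,\epsilon$ depend on $M$ only through an upper bound for it.}

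\pf Put ${\cal R}^2=r^2+\epsilon^2\zeta^{4n}$ and $\phi=2^{\gamma/2}M{\cal R}^{-\gamma}$. Direct differentiation gives, uniformly for $\epsilon\le1$,
$$\Delta_y\phi\le-cM{\cal R}^{-\gamma-2},\qquad|\ddb\phi|\le CY,\qquad Y=M{\cal R}^{-\gamma-1/n}.$$
For $\kappa>0$, consider $v-\phi-\kappa s$ on $\{\zeta>0,\ 0<r<\epsilon\}$. It is non-positive where $\zeta=0$ or $r=\epsilon$, and tends to $-\infty$ as $r\to0$. At an interior maximum we have $0<\omega\le\omega_0+\ddb\phi$ and $\Delta_yv\le\Delta_y\phi$, so
$$cM{\cal R}^{-\gamma-2}\le H-1\le C(Y+Y^n).$$
In the first case $Y^n\le M^n{\cal R}^{-2}$. In the second case $\ddb\phi$ has rank at most one, and the term $Y^n$ is absent. Since ${\cal R}\le\sqrt2\,\epsilon$, the inequality fails for small $\epsilon$. Letting $\kappa\to0$ gives $v\le\phi$. \done

In both cases of Theorem 1(b), $v$ is therefore locally bounded near $U\times\{0\}$, and so is $\tau$ by (\ref{v}). Take $K=k_0+v-r^2/2d$, where $\ddb k_0=\omega_0$. The following result completes the proof of Theorem 1.

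\claim{Proposition 7.}{Let $K$ be a bounded radial solution of (\ref{E}) on $\Omega\times\{0<r<r_0\}$, with $\Omega\subset\C^n$ open and $g\ge\Lambda^{-1}$. Then $K$ extends smoothly across $y=0$.}

\pf Since $K$ is bounded and concave in $s$, it increases as $r\to0$ to a lower semicontinuous function $K_0(z)$. Put $p=-K_r/r$. Then $r^dp=(d-2)K_s$ is positive, increases with $r$, and vanishes at $r=0$. We have
\be
H=d\,p+rp_r,\qquad p=r^{-d}\int_0^rH\varrho^{d-1}d\varrho,\qquad r^2p\le2^{d-1}\big(K(z,r)-K(z,2r)\big).
\label{p}
\ee

\head{$K_0$ is continuous:}
Fix $z_0$ and let $K^*=\limsup_{z\to z_0}K_0(z)$. Put
$${\cal M}(\varrho,r)=\sup_{|z-z_0|\le\varrho}K(z,r).$$
We estimate this at two values of $\varrho$.

The Chern-Levine-Nirenberg inequality bounds the local Monge-Amp\`ere mass of a bounded psh function. So $\int H\,dz\le C$ on a fixed ball about $z_0$. By (\ref{p}), $\int p\,dz\le C$, and hence $\int(K_0-K)\,dz\le Cr^2$. The mean of $K_0$ over any ball about $z_0$ is at least $K^*$. Therefore
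\be
{\cal M}(r^{1/2n},r)\ge K^*-Cr .
\label{big}
\ee

On the other hand $H\ge c\,\trc g$, so $K$ is superharmonic for $\Delta_y+c\sum_a\partial_a\partial_{\bar a}$. Being bounded, it extends superharmonically across $y=0$. Its value at $(z_0,0)$ is its lower limit there, which is $K_0(z_0)$. The super-mean value inequality then shows that the mean of $|K-K_0(z_0)|$ over small balls about $(z_0,0)$ tends to zero. Now $K(z,r)$ is at most the mean of $K$ over $\{|z'-z|<r,\ |y|<r\}$, because $K$ is psh in $z$ and decreasing in $r$. Therefore
\be
{\cal M}(r,r)\le K_0(z_0)+o(1).
\label{small}
\ee

By the three circles theorem, ${\cal M}$ is convex in $\log\varrho$. Apply this to the radii $r<r^{1/2n}<\varrho_1$, and let first $r\to0$ and then $\varrho_1\to0$. With (\ref{big}) and (\ref{small}) we find
$$K^*\le\frac1{2n}K_0(z_0)+\Big(1-\frac1{2n}\Big)K^* .$$
So $K^*\le K_0(z_0)$, and $K_0$ is continuous. By Dini's theorem and (\ref{p}), $r^2p\to0$ locally uniformly.

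\head{$p$ is bounded:}
From $L(\partial K/\partial y^1)=0$ we get $L'p=0$, where $L'=L+\frac2r\partial_r$. The radial part of $L'$ is the Laplacian in $d+2$ dimensions, and it annihilates $r^{-d}$. Put $\varrho=|z-z_0|$, and on $\{\varrho\le\varrho_1,\ 0<r\le r_1\}$, with $\varrho_1\le1$, define
$$P=\epsilon\left(\frac{\varrho^4}{r^2}+\frac2{r_1^2}-\frac{r^2}{r_1^4}\right).$$
Given $\epsilon$, choose $r_1$ so small that $r^2p\le\epsilon\varrho_1^4$ on this set. Then $p\le P$ where $\varrho=\varrho_1$ or $r=r_1$.

Suppose $\kappa=\sup r^d(p-P)$ is positive. Then $P+\kappa r^{-d}$ touches $p$ from above at an interior point. There (\ref{p}) gives $H=d\,P+rP_r\le d\,P$, and so
$$0\le L'P\le-2\epsilon\left(\frac{\varrho^4}{r^4}+\frac1{r_1^4}\right)+C\epsilon^2\left(\frac{\varrho^4}{r^2}+\frac1{r_1^2}\right)\frac{\varrho^2}{r^2},$$
with $C=C(n,d,\Lambda)$. The right side is negative once $\epsilon$ is small in terms of $C$. Hence $p\le P$, and $p(z_0,r)\le2\epsilon/r_1^2$. This bound is locally uniform in $z_0$.

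\head{Smoothness:}
Consider $\lambda^{-2}K(z_0+\lambda z,\lambda y)$ on $\{|z|<1,\ \frac12<r<\frac32\}$. Its radial derivative is $-rp$, which is bounded independently of small $\lambda$. Lemma 2 thus bounds $g$ and $\nabla\nabla_yK$ locally uniformly up to $y=0$, and Lemma 3 applies. \done

\subsection{Back to Flat Space}
\label{flat}

We prove Theorem 2 by approximating $\C^2$ with large tori. Here $s=1/r$, the metric of $\omega_0$ is $\delta_{a\bar b}$, and integrals use Lebesgue measure. Let $\ell=q\log|{\cal P}|^2$ and $k=\deg{\cal P}$.

\head{The approximation:}
The form
$$q\,\ddb\log\Big(|{\cal P}|^2+j^{-1}(1+|z^1|^2)^k(1+|z^2|^2)^k\Big)$$
extends to a smooth positive form on ${\mathbb P}^1\times{\mathbb P}^1$, in a class independent of $j$. Let ${\cal E}(z)=z+O(z^2)$ be an elliptic function for the lattice ${\mathbb Z}[i]$. Pull the form back to $X_j=\C^2/j{\mathbb Z}[i]^2$ by the map $z^a\mapsto j{\cal E}(z^a/j)$, and call the result $S_j$.

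These maps tend to the identity on compact sets. So on any fixed ball, for large $j$, we have $S_j=\ddb\ell_j$ with $\ell_j\to\ell$ in $L^1$. Moreover $\int_{X_j}S_j^2$ and $j^{-2}\int_{X_j}S_j\wedge\omega_0$ do not depend on $j$.

Solve (\ref{Dir}) on $X_j\times\{1/j\le r\le j\}$ and lift the solution to $\C^2$. The form $\beta_j=\omega_j-\omega_0$ is non-negative, and $H_j=1+\trc\beta_j+\det\beta_j$. With ${\cal D}=\Delta_y+\sum_a\partial_a\partial_{\bar a}$, the equation reads
$$-{\cal D}u_j=\mu_j,\qquad\mu_j=s\,\trc S_j+\det\beta_j\ge0 .$$
Extend $\mu_j$ by zero outside $1/j\le r\le j$. By the maximum principle $0\le u_j\le\Gamma*\mu_j$, where $\Gamma$ is the fundamental solution of $-{\cal D}$ on $\R^7$, comparable to $|x|^{-5}$.

\head{A uniform bound:}
The integral of the non-linear term $\det\beta_j$ over $X_j$ is fixed by cohomology and equals $Cs^2$. For balls $B_\rho\subset\C^2$ with any fixed centre, Lelong's monotonicity formula says that $\rho^{-2}\int_{B_\rho}\trc S_j$ increases with $\rho$. Hence
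\be
\int_{B_\rho}\mu_j\,dz\le C(\rho^2s+s^2)\qquad(\rho\le j).
\label{mass}
\ee
Using periodicity for $\rho>j$, the mass of $\mu_j$ in any ball of radius $\rho\ge1$ in $\R^7$ is at most $C\rho^4$.

Average $\Gamma*\mu_j$ over $B_\rho\times\{y\}$, with $1\le\rho\le j/4$. The part of $\mu_j$ at distance more than $4\rho$ from the centre contributes at most $C/\rho$, by summing over dyadic shells. Since $\int\Gamma\,dz=C/r$, the rest contributes at most
$$\frac C{\rho^4}\int_{|y'-y|<4\rho}\Big(\frac{\rho^2}{|y'|}+\frac1{|y'|^2}\Big)\frac{dy'}{|y-y'|}$$
by (\ref{mass}). Altogether
\be
\frac1{|B_\rho|}\int_{B_\rho}u_j\,dz\le\frac C\rho\Big(1+\log_+\frac\rho r\Big).
\label{slice}
\ee

\head{The limit:}
The function $\varphi_j=s\ell_j+u_j$ is psh in $z$ and satisfies ${\cal D}\varphi_j=-\det\beta_j\le0$. By (\ref{slice}) and the two mean value inequalities, it is locally bounded above and below for $y\ne0$, uniformly in $j$. Concavity in $s$ bounds its radial derivative. Lemmas 2 and 3, applied to $K_j=|z|^2+\varphi_j-r^2/6$, give a subsequence converging smoothly to some $\varphi=s\ell+u$. The function $u$ is non-negative and obeys (\ref{slice}).

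Put $\omega=\omega_0+\ddb\varphi$. The integral of $H$ over a fixed ball in $\C^2$ is $O(s^2)$ as $r\to0$, so $H$ is locally integrable on $\R^7$. By (\ref{slice}), $u$ has no $1/r$ pole, so $\Delta_yu=1-H$ holds across $y=0$ in the sense of distributions. This is (\ref{source}).

Away from $D$ the function $u$ is psh in $z$, so locally $u\le Cr^{-1/2}$ for $r\le1$. Lemma 6 and Proposition 7 give smoothness at $y=0$ off $D$.

\head{The fall-off:}
Let $(z_0,y_0)$ be at large distance $\rho$ from $D\times\{0\}$, and let $c_1$ be a small constant.

Suppose first that $|y_0|<c_1\rho$. By (\ref{slice}), the function $\rho^{-2}u(z_0+\rho z,\rho y)$ is at most $C\rho^{-3}r^{-1/2}$ for $|z|<1/4$ and $r\le1$. Lemma 6 then gives $0\le u\le C/\rho$ on a ball of radius $c\rho$ about $(z_0,y_0)$. The value of $\epsilon$ in that lemma fixes $c_1$.

Suppose next that $|y_0|\ge c_1\rho$, and let $\ell_*$ be the supremum of $\ell$ on $B_\rho(z_0)$. The mean of $\ell_*-\ell$ on this ball is bounded in terms of $q$ and $k$, by compactness of normalised polynomials of degree at most $k$. Then (\ref{slice}) and the mean value inequalities give $|\varphi-s\ell_*|\le C/\rho$ on a ball of radius $c\rho$.

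In either case, rescaling to unit size produces a solution of ${\cal D}\psi+\det\psi_{a\bar b}=0$ of size $O(\rho^{-3})$, whose complex Hessian is $g_{a\bar b}-\delta_{a\bar b}$. Savin's theorem and the linear Schauder estimate give $|\omega-\omega_0|\le C\rho^{-3}$. This proves Theorem 2.

\section{Brane by Brane.}
\label{examples}

Let $X$ be projective with trivial canonical bundle, and let $D\ne0$ be an effective divisor, possibly singular or reducible. Call a solution {\bf localised} on $D$ if it obeys (\ref{source}) with $T$ a given positive multiple of $[D]$, and is smooth and positive outside $D\times\{0\}$. Theorem 1 gives necessary and sufficient conditions:
\begin{center}
\begin{tabular}{ll}
 & a localised solution exists if and only if\\ \hline
M5 on a curve & $D$ is nef\\
M5 on a four-cycle & $D$ is nef and $D^3=0$\\
M2 on a curve & $D$ is nef and $D^2=0$
\end{tabular}
\end{center}
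When it exists, it is unique.

\subsection{M5-branes on Curves}

Here $d=3$ and $\nu\le2$, so we are always below the threshold. In $\C^2$, the choice ${\cal P}=z^1z^2$ in Theorem 2 gives two fivebranes intersecting over a threebrane, with neither of them smeared. This is the solution whose existence was suggested by the second order calculation of \cite{GKMT}.

These spacetimes also realise the non-K\"ahler constraint of \cite{Husain} on curved branes. Split the transverse space as $\C\times\R$, and let $\omega_\C$ be the flat K\"ahler form of the first factor. The Hermitian form on $X\times\C$ is $J=H^{-1/3}\omega+H^{2/3}\omega_\C$, and
$$H^{-1/3}J\wedge J=\omega_0^2+2\,\omega\wedge\omega_\C$$
is closed on $X\times\C$. The form $H^{-1/6}J$ itself is not closed wherever $H$ varies along $X$.

\subsection{M5-branes on Four-cycles}

The threshold is reached exactly when $D^3>0$. An ample divisor gives the string of Maldacena, Strominger and Witten \cite{MSW}, and for this system Theorem 1(c) answers both questions of \cite{Kastor}.

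For each asymptotic K\"ahler class there is exactly one eleven-dimensional solution. It is the same for all divisors in the class of $D$, so smearing is unavoidable. As $r\to0$ we have $r\omega\to\theta$ and $r^3H\to{\rm const}$ smoothly. The metric (\ref{metric}) therefore approaches $AdS_3\times S^2\times X$, where $X$ carries the Ricci-flat metric in a class proportional to that of $D$.

\subsection{M2-branes on Curves}

With $d=6$, localisation requires $\nu=1$, that is $D^2=0$. On a K3 or abelian surface, a nef effective divisor of square zero is a sum of fibres of an elliptic fibration \cite{Huy,BL}. So Theorem 1(b) supplies the converse.

Two membranes crossing in $T^4$ have $\nu=2$ and cannot be localised. More generally, for $\nu=2$ the condition for localisation reads $d<4$. This is the dividing line found in the linear problem of \cite{MP} and at second order in \cite{GKMT}, now established for the full equation on compact $X$. A solution for $y\ne0$ nevertheless exists, by Theorem 1(a). Existence far from the branes, which is what a multipole expansion such as that of \cite{Lunin} tests, therefore does not by itself imply localisation.

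\section{Loose Ends {\it or} What Is Still Unwrapped.}
\label{ends}

Our statements concern the ansatz (\ref{metric}), with all branes at a single point of the transverse space. Within this setting a few questions remain. We have not proved uniqueness at or above the threshold when the charge is nef but not K\"ahler. In $\C^2$ we have proved existence for fivebranes, but neither uniqueness nor a non-existence theorem for membranes. We have also not determined the geometry close to a localised brane. For a smooth curve of genus at least two, one expects the $AdS_5$ solution of \cite{MN} to appear there.

The larger gap is in higher codimension. For a general curve in a threefold, the constraint of \cite{Husain} makes $\omega\wedge\omega$ closed but not $\omega$. The equation then no longer reduces to one for a scalar potential, and the mean of $H$ is no longer fixed by cohomology. Both facts were essential above, so those branes will need a different argument.

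\end{document}
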